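\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\T{\mathbb T}\def\G{\mathbb G}
\def\PP{\mathcal P}\def\X{\mathcal X}\def\Y{\mathcal Y}\def\HH{\mathcal H}
\def\e{\varepsilon}\def\la{\lambda}\def\b{\beta}\def\g{\gamma}\def\de{\delta}
\def\ka{\kappa}\def\vr{\varrho}\def\d{{\rm d}}\def\ms{\mathsf}
\def\tf{r_{\ms f}}\def\Var{\ms{Var}}\def\Cov{\ms{Cov}}\def\dist{\ms{dist}}
\def\ol{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\keywords{Point processes, persistent Betti numbers, functional central limit theorem, continuum percolation}
\subjclass[2020]{60D05; 55N31; 60F17; 60K35}

\begin{document}
\title{Functional central limit theorems for persistent Betti numbers across the percolation threshold}
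\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a functional central limit theorem for the persistent Betti numbers of planar point processes, with no bound on the size of the features and over the whole range of radii. It holds for every stationary process with bounded factorial moment densities that is well approximated by finitely dependent ones. Examples include Poisson, log-Gaussian Cox, cluster, low-activity Gibbs and Ginibre processes. For processes close to block factors, the theorem extends to degrees $0$ and $d-1$ in every dimension $d$, and to all Betti curves in dimension $3$. The main tools are two concentration inequalities for the number of large components. We also show that the theorem of Biscio, Chenavier, Hirsch and Svane on features of bounded size needs only one of its four assumptions, and that these assumptions, as stated, do not allow the size bound to be dropped.
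\end{abstract}
\maketitle

\section{Introduction}

Topological data analysis describes a point pattern by growing a ball around each point and recording the radii at which clusters and holes appear and disappear. The persistent Betti numbers count the features that are born by one radius and are still alive at another. They form a random function of two variables. To calibrate a test based on the whole function, such as a supremum statistic or a confidence band, one needs a functional central limit theorem (CLT).

Biscio, Chenavier, Hirsch and Svane \cite{BCHS} proved such a theorem for planar point processes. It covers only features whose diameter is at most a fixed number $M$ and which die before a fixed radius $\tf$. The reason for the size bound is percolation: near the critical radius, whether an edge merges two clusters or closes a loop depends on distant parts of the pattern. In this paper, we remove both $M$ and $\tf$. The result connects two lines of research.

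First, there is a large literature on Gaussian limits for topological statistics. Without a size bound, the results for growing cubes concern finitely many radii. For Poisson input, see \cite{Pen} for degree $0$, \cite{YSA} for Betti numbers, and \cite{HST,KP} for persistent Betti numbers. Gibbs input and further filtrations are treated in \cite{HOS,Tada}. Functional results are available for bounded features \cite{BCHS}, for the Euler characteristic, which is local \cite{TO}, and for cylindrical windows, in which there is no percolation \cite{KH}. For excursion sets of Gaussian fields, they are known under restrictions on the percolation regime \cite{HL}. Recent work on germ-grain models also retains the size bound \cite{GM}. To our knowledge, no functional CLT on a range containing the critical radius was known even for the Poisson process. For the Ginibre process, we know of no earlier CLT for the number of clusters at an arbitrary fixed radius.

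Second, our proof draws on percolation theory and concentration of measure. Rather than showing that large components are rare, we show that their number fluctuates little. In the plane, this follows because disjoint connected sets have few neighbors on average. Here we combine the sampling argument of Clarkson and Shor \cite{CS} with a differential inequality in the style of Janson \cite{Jan}. In higher dimensions, we use a square-root cancellation along the exploration of a component. This idea goes back to Aizenman, Kesten and Newman \cite{AKN}, and we implement it through relative entropy, as Dewan and Muirhead \cite{DM} do for one-arm probabilities. Neither argument needs finite energy, positive association or any knowledge of the phase transition.

Section \ref{pdSec} fixes the notation and Section \ref{resSec} states the results. Section \ref{exSec} gives examples, and Section \ref{disSec} describes what remains open. The proofs are in Sections \ref{mainSec} and \ref{bddSec}. References to statements in \cite{BCHS} follow its first arXiv version.

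\section{Persistent Betti numbers}\label{pdSec}

Let $d\ge2$. For a finite set $\X\subset\R^d$, put
$$U_r(\X)=\bigcup_{x\in\X}B_r(x),\qquad V_r(\X)=\R^d\setminus U_r(\X),$$
where $B_r(x)$ is the closed ball.

\subsection{The persistence diagram}
Fix a coefficient field, and let $\ms{PD}^q(\X)=\sum_i\de_{(B_i,D_i)}$ be the persistence diagram of $(U_r(\X))_{r\ge0}$ in degree $q$, see \cite{EH}. In degree $0$, we include the feature that never dies. The \emph{persistent Betti numbers} are
$$\b^q_{r,s}(\X)=\ms{PD}^q(\X)\big([0,r]\times(s,\infty]\big),\qquad r,s\ge0.$$
For $r\le s$, this is the rank of $H_q(U_r)\to H_q(U_s)$. The function $s\mapsto\b^q_{s,s}$ is the \emph{Betti curve}.

Once an argument exceeds the diameter of $\X$, the value no longer depends on it. Hence $\b^q(\X)$ extends to $\T=[0,\infty]^2$. We identify $\T$ with $[0,1]^2$ by applying $r\mapsto r/(1+r)$ in each coordinate, and write $\vr$ for the resulting maximum metric.

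\subsection{Clusters and voids}
The number $\b^0_{r,s}$ counts the components of $U_s$. In top degree,
\begin{equation}\label{dualEq}
\begin{split}
\b^{d-1}_{r,s}={}&\#\{\text{bounded components of $V_r$ that meet $V_s$}\}\\
&+\#\{\text{local maxima of $\dist(\cdot,\X)$ with value in $(s,r]$}\}.
\end{split}
\end{equation}
For $r\le s$, this is Alexander duality, which identifies $\b^{d-1}_{r,s}$ with the rank of $\tilde H_0(V_s)\to\tilde H_0(V_r)$. For $r>s$, we must add to $\b^{d-1}_{r,r}$ the number of deaths in $(s,r]$. The local maxima are Voronoi vertices, so they are finite in number and strict. By the case $r\le s$, deaths at $v$ correspond to the components of $V_{v-\e}$ that miss $V_v$. For small $\e$, these correspond to the local maxima with value $v$.

\section{Main results}\label{resSec}

Let $\PP$ be a simple stationary point process in $\R^d$ with positive intensity. Put $W_n=[-n^{1/d}/2,n^{1/d}/2]^d$ and $\PP_n=\PP\cap W_n$. Our first condition concerns the factorial moment densities.
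\begin{itemize}
\item[\bf(B)] For every $k\ge1$, the density $\rho^{(k)}$ exists and is bounded.
\end{itemize}
A point process is \emph{$m$-dependent} if its restrictions to any two Borel sets at distance greater than $m$ are independent. It is an \emph{$m$-block factor} if there are independent random elements $(Y_w)_{w\in\Z^d}$ such that, for each $z\in\Z^d$, its restriction to $z+[0,1)^d$ is a measurable function of $(Y_w)_{|w-z|\le m}$. We call a function \emph{rapidly decaying} if it is $O(m^{-A})$ as $m\to\infty$ for every $A$.
\begin{itemize}
\item[\bf(FD)] There is a rapidly decaying $\varphi$ with the following property. For every $m\ge1$ and every cube $W$ of volume $|W|\ge1$, some $m$-dependent point process in $W$ is within total variation distance $|W|\varphi(m)$ of $\PP\cap W$.
\item[\bf(BF)] The same holds with an $m$-block factor in place of an $m$-dependent process.
\end{itemize}
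An $m$-block factor is $(2m+2\sqrt d)$-dependent, so {\bf(BF)} implies {\bf(FD)}.

\begin{theorem}[Functional CLT for persistent Betti numbers]\label{mainThm}
Let $\PP$ satisfy {\bf(B)}. Assume {\bf(FD)} if $d=2$ and {\bf(BF)} if $d\ge3$. Then, for $q\in\{0,d-1\}$,
$$\big\{n^{-1/2}\big(\b^q_{r,s}(\PP_n)-\E[\b^q_{r,s}(\PP_n)]\big)\big\}_{(r,s)\in[0,\infty]^2}$$
converges weakly, in the uniform norm and hence in the Skorokhod topology, to a centered Gaussian process with $\vr$-H\"older continuous paths. If $d=3$, the same holds for the Betti curve $\{\b^1_{s,s}(\PP_n)\}_{s\in[0,\infty]}$. These convergences hold jointly, and the covariances converge uniformly at rate $O(n^{-\e})$ for some $\e>0$.
\end{theorem}

In the plane, the theorem thus covers all persistent Betti numbers, and in $\R^3$ it covers all Betti curves. Moreover, $\b^0_{0,s}-1$ is the number of edges longer than $2s$ in the minimal spanning tree. So the case $q=0$ upgrades the finite-dimensional convergence of the edge-length process in \cite{Pen} to weak convergence. The limit may degenerate at some parameters: for a hard-core process, there are no holes at small radii.

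As in \cite{BCHS}, we obtain a result for the accumulated persistence functions of \cite{BM}. For $d=2$ and $\tf<\infty$, put
$$\ms{APF}^0_r=\sum_iD_i\mathbf 1\{D_i\le r\},\qquad \ms{APF}^1_r=\sum_i(D_i-B_i)\mathbf 1\{B_i\le r,\,D_i\le\tf\},$$
where the sums run over all features of degree $0$ and $1$, respectively.

\begin{corollary}[Functional CLT for the APF]\label{apfCor}
Let $d=2$ and assume {\bf(B)} and {\bf(FD)}. For $q\in\{0,1\}$, the process $\{n^{-1/2}(\ms{APF}^q_r(\PP_n)-\E[\ms{APF}^q_r(\PP_n)])\}_{r\le\tf}$ converges weakly to a continuous centered Gaussian process.
\end{corollary}

We next compare the hypotheses with those of \cite[Theorem 3.2]{BCHS}. That theorem assumes a Palm moment condition {\bf(M)}, conditional $m$-dependence, an absolute continuity condition {\bf(AC)}, and \emph{exponential decay of correlations} in the sense of \cite{BYY}. The last condition asks for $a\in[0,1)$, $b>0$ and a bounded, rapidly decaying $\phi$ with $\liminf_{u\to\infty}u^{-b}\log\phi(u)<0$ such that
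\begin{equation}\label{edcEq}
\big|\rho^{(k+l)}(\boldsymbol x,\boldsymbol y)-\rho^{(k)}(\boldsymbol x)\rho^{(l)}(\boldsymbol y)\big|\le(k+l)^{a(k+l)}\phi(\dist(\boldsymbol x,\boldsymbol y)).
\end{equation}
It implies $\rho^{(k)}\le C^kk^{ak}$, and hence {\bf(B)}. For the $M$-bounded persistent Betti numbers $\b^{M,q}$ of \cite{BCHS}, the other three assumptions can be dropped.

\begin{theorem}[Bounded features]\label{bddThm}
Let $d=2$ and let $\PP$ have exponential decay of correlations. For all $M,\tf<\infty$ and $q\in\{0,1\}$, the process $\{n^{-1/2}(\b^{M,q}_{r,s}(\PP_n)-\E[\b^{M,q}_{r,s}(\PP_n)])\}_{r,s\le\tf}$ converges weakly to a continuous centered Gaussian process.
\end{theorem}

Without the size bound, however, all four assumptions together do not suffice. Some change of hypothesis in Theorem \ref{mainThm} is therefore necessary.

\begin{theorem}[A counterexample]\label{cexThm}
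There is a planar point process satisfying all assumptions of \cite[Theorem 3.2]{BCHS} for which $n^{-1/2}(\b^0_{1,1}(\PP_n)-\E[\b^0_{1,1}(\PP_n)])$ is not tight.
\end{theorem}

\section{Examples of point processes}\label{exSec}

Theorem \ref{mainThm} applies to every example in \cite[Section 4]{BCHS}. This includes the Ginibre process, for which that paper obtains only a scalar CLT for bounded features.

\subsection{Cox and cluster processes}
A stationary Cox process whose intensity field $\la(\cdot)$ has all moments satisfies {\bf(B)}, because $\rho^{(k)}\le\E[\la(o)^k]$. Poisson and Mat\'ern cluster processes are block factors. The Thomas process satisfies {\bf(BF)}: discard the offspring that lie far from their parent, and bound the total variation distance by the expected number of discarded points in $W$.

A log-Gaussian Cox process with continuous, compactly supported covariance is finitely dependent, so it satisfies {\bf(FD)}. If the Gaussian field is the convolution of white noise with a bounded, rapidly decaying function, then {\bf(BF)} holds. Indeed, truncating that function gives a block factor with intensity field $\la'$, at distance at most $\E\int_W|\la-\la'|$.

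\subsection{Hard-core and Gibbs processes}
The Mat\'ern hard-core processes of types I and II are block factors. They are thinnings of a Poisson process, so {\bf(B)} holds. The Strauss process satisfies {\bf(B)} because its conditional intensity is bounded. At low activity, the construction of \cite{FFG} produces it from independent noise, using for each unit cube a clan of ancestors whose diameter has exponential tails. Leaving a cube empty when its clan is not determined within distance $m$ gives {\bf(BF)}.

\subsection{Determinantal processes}
Let $\PP$ be a stationary determinantal process with kernel $\ms K=\ms A\ms A^*$, where $\|\ms A\|\le1$ and $|\ms A(x,y)|$ is at most a bounded, rapidly decaying function of $|x-y|$. The Ginibre process is the case $\ms A=\ms K$ with $|\ms K(x,y)|=\pi^{-1}e^{-|x-y|^2/2}$. Hadamard's inequality gives {\bf(B)}.

To verify {\bf(FD)}, put $\ms A_m(x,y)=\ms A(x,y)\mathbf 1\{|x-y|\le m/2\}$ and $\ms K_m=\ms A_m\ms A_m^*$. Consider $\ms E=\ms K_m-\ms K$ on $L^2(W)$. By Schur's test and the Cauchy--Schwarz inequality for Hilbert--Schmidt norms, $\ms E$ has operator norm at most $\de_m$ and trace norm at most $|W|\de_m$, with $\de_m$ rapidly decaying. For $u=(1+\de_m)^{-1}$, the kernel $u\ms K_m$ defines an $m$-dependent determinantal process.

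We now use Goldman's theorem \cite{Gold}, in the form given in \cite{Ly}: if $0\le\ms K'\le\ms K''\le1$ are trace class, then the two processes can be coupled so that the second contains the first. Their total variation distance is therefore at most ${\rm tr}(\ms K''-\ms K')$. The contraction $u(\ms K+\ms E_+)$ dominates both $u\ms K$ and $u\ms K_m$, and $\ms K$ dominates $u\ms K$. Hence the processes with kernels $\ms K$ and $u\ms K_m$ are at distance $O(|W|\de_m)$.

\section{Discussion}\label{disSec}

The simulations in \cite{BCHS} take $M$ so large that it imposes no constraint in the window. Theorem \ref{mainThm} and Corollary \ref{apfCor} justify the Gaussian approximation in that regime.

Three questions remain open. First, we do not prove tightness in degrees $1\le q\le d-2$, except for the Betti curve in $\R^3$. Our method needs the features to be components of a set. Second, we do not know whether {\bf(FD)} suffices for $d\ge3$. Third, the counterexample uses that the definition in \cite{BCHS,BYY} demands an exponential rate only along a subsequence of distances. It shows that superpolynomial decay in \eqref{edcEq} cannot replace {\bf(FD)}, but it does not settle the case of a stretched exponential bound at all distances.

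\section{Proofs of Theorem \ref{mainThm} and Corollary \ref{apfCor}}\label{mainSec}

We index windows by their side length $L=n^{1/d}$ and write $Q_L=W_n$. For $t=(r,s)\in\T$, let $F_t$ be one of $\b^0_{r,s}$, $\b^{d-1}_{r,s}$ or, if $d=3$, $\b^1_{s,s}$. We write $\ol Y=Y-\E[Y]$ and
$$X_L(t)=L^{-d/2}\,\ol{F_t(\PP\cap Q_L)}.$$
Constants $C$ never depend on $L$ or $t$. An event is \emph{negligible} if its probability is rapidly decaying in $L$. We use the inequalities of Hoeffding, Rosenthal and Pinsker in their standard forms \cite{BLM}.

The proof rests on a routine lemma and on an approximation by independent blocks. As in \cite{KH}, the lemma reduces tightness to a grid.

\begin{lemma}[A priori bounds]\label{aprLem}
There is $c=c(d)\ge1$ such that, for $L,p\ge1$,
$$\big\|\sup_tF_t(\PP\cap Q_L)\big\|_p\le C_pL^c,\qquad\|X_L(t)-X_L(t')\|_2\le CL^c\vr(t,t')^{1/4}.$$
Moreover, let $\G_L\subset\T\cong[0,1]^2$ be the dyadic grid with mesh in $(L^{-4c}/2,L^{-4c}]$. The largest oscillation of $X_L$ over a cell of $\G_L$ tends to $0$ in probability.
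\end{lemma}

\begin{proposition}[Block approximation]\label{blockProp}
Let $0<\g\le1/4$ and $\e=\g/(40d)$. For large $L$ and $L^\g\le\ell\le L^{1/2}$, there is an integer $J$ with
$$1-CL^{-\e}\le J\ell^d/L^d\le1,$$
and a coupling of $\PP\cap Q_L$ with independent copies $\PP^1,\dots,\PP^J$ of $\PP\cap Q_\ell$, such that
$$\Delta_t=\ol{F_t(\PP\cap Q_L)}-\sum_{j\le J}\ol{F_t(\PP^j)}$$
has the following properties.
\begin{enumerate}
\item $\sup_t\|\Delta_t\|_2\le CL^{d/2-\e}$.
\item $L^{-d/2}\max_{t\in\G_L}|\Delta_t|\to0$ in probability.
\end{enumerate}
Neither $J$ nor the coupling depends on the choice of $F$.
\end{proposition}

We first deduce the main results.

\begin{proof}[Proof of Theorem \ref{mainThm}]
\emph{Covariances.} Let $v(L)$ be the $L^2$-norm of a linear combination $\sum_ia_iX_L(t_i)$ with $\sum_i|a_i|\le2$. Different terms may use different functionals $F$. By Proposition \ref{blockProp}(1) with $\g=1/4$,
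$$\big|v(L)-(J\ell^d/L^d)^{1/2}v(\ell)\big|\le CL^{-\e},\qquad\ell^2\le L\le\ell^4.$$
In particular, $v(L)\le v(\sqrt L)+CL^{-\e}$. Iterating shows that $v$ is bounded, and so $|v(L)-v(\ell)|\le CL^{-\e}$ for $\ell^2\le L\le\ell^4$.

For an arbitrary $L\ge\ell^2$, we take square roots until we reach $[\ell^2,\ell^4]$ and add up the errors. This gives $|v(L)-v(\ell)|\le C\ell^{-\e}$ for large $\ell$. Hence $v(\infty)=\lim_Lv(L)$ exists and
\begin{equation}\label{varEq}
|v(\ell)-v(\infty)|\le C\ell^{-\e},\qquad\ell\ge1,
\end{equation}
uniformly in the linear combination. By polarization, the covariances converge as claimed.

Next, consider $X_L(t)-X_L(t')$, and put $h=\vr(t,t')$ and $\ell=h^{-1/(8c)}$. For $L\le\ell$, Lemma \ref{aprLem} gives $v(L)\le Ch^{1/8}$. For $L>\ell$, \eqref{varEq} gives $v(L)\le v(\ell)+C\ell^{-\e}$. So there is $\theta>0$ with
\begin{equation}\label{holEq}
\sup_{L\ge1}\|X_L(t)-X_L(t')\|_2\le C\vr(t,t')^\theta.
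\end{equation}

\emph{Finite-dimensional distributions.} Now apply Proposition \ref{blockProp} with $\g=1/(8c)$ and $\ell=L^\g$. Put
$$Z_L(t)=(J\ell^d)^{-1/2}\sum_{j\le J}\ol{F_t(\PP^j)}.$$
This is a normalized sum of $J$ independent copies of $X_\ell$, and
\begin{equation}\label{decEq}
X_L=(J\ell^d/L^d)^{1/2}Z_L+L^{-d/2}\Delta.
\end{equation}
Since $J\ge L^{3/2}/2$, Lemma \ref{aprLem} gives $J^{-1/4}\|X_\ell(t)\|_p\le C_pL^{-1/4}$. For $p=4$, this is Lyapunov's condition. By \eqref{varEq}, the finite-dimensional distributions of $Z_L$ converge to centered Gaussian laws. By \eqref{decEq}, so do those of $X_L$.

\emph{Tightness.} For $p\ge4$, Rosenthal's inequality and \eqref{holEq} give
\begin{equation}\label{incEq}
\|Z_L(t)-Z_L(t')\|_p\le C_p\big(\vr(t,t')^\theta+L^{-1/4}\big).
\end{equation}
For distinct $t,t'\in\G_L$, the right-hand side is at most $C_p\vr(t,t')^{\theta'}$, where $\theta'=\min(\theta,1/(16c))$ does not depend on $p$. Fix $p>2/\theta'$. At the dyadic level of mesh $2^{-j}$, there are $O(4^j)$ pairs of neighboring points. The largest increment of $Z_L$ over these pairs therefore has $L^p$-norm $O(2^{-j(\theta'-2/p)})$. Summing over the levels yields
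$$\E\Big[\max_{t,t'\in\G_L,\ \vr(t,t')\le h}|Z_L(t)-Z_L(t')|\Big]\le Ch^{\theta'-2/p}.$$
By \eqref{decEq}, Proposition \ref{blockProp}(2) and Lemma \ref{aprLem}, it follows that for every $\eta>0$,
$$\lim_{h\to0}\limsup_{L\to\infty}\P\Big(\sup_{\vr(t,t')\le h}|X_L(t)-X_L(t')|>\eta\Big)=0.$$
Together with the finite-dimensional convergence, this gives weak convergence in the uniform norm to a continuous limit \cite[Section 1.5]{vdVW}. The limit is Gaussian and satisfies \eqref{holEq}, so its paths are H\"older continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{apfCor}]
Put $\tilde\b_{r,s}=\b^1_{r,s}-\b^1_{r,\tf}$. Checking one feature at a time gives
$$\ms{APF}^0_r=\int_0^r(\b^0_{0,s}-\b^0_{0,r})\,\d s,\qquad\ms{APF}^1_r=\int_0^{\tf}\tilde\b_{r,s}\,\d s-\int_0^r(\tilde\b_{r,0}-\tilde\b_{u,0})\,\d u.$$
Both maps are linear, bounded in the uniform norm, and preserve continuity.
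\end{proof}

\subsection{Proof of Lemma \ref{aprLem}}
We first show that large radii play no role.

\begin{lemma}[Regular configurations]\label{regLem}
Fix $\de\in(0,1)$ and put $m=L^\de$. Outside a negligible event, every unit lattice cube meeting $Q_L$ contains at most $m$ points of $\PP$, and for every axis-parallel cube $Q\subset Q_L$ of side at least $m$,
$$F_t(\PP\cap Q)=F_{t\wedge m}(\PP\cap Q),\qquad t\in\T,$$
where $t\wedge m=(r\wedge m,s\wedge m)$.
\end{lemma}

\begin{proof}
By {\bf(B)}, the number of points in a unit cube has all moments. The first claim follows from Markov's inequality.

A cube of side $m/(2\sqrt d)$ contains at least a constant times $\sqrt m$ unit cubes at mutual distances greater than $\sqrt m$. Under the $\sqrt m$-dependent approximation in {\bf(FD)}, these are occupied independently, each with probability bounded away from $0$. So the event that the large cube is empty is negligible. By a union bound over a grid of such cubes, $Q\subset U_m(\PP\cap Q)$ for all $Q$ as in the statement.

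On this event, let $r\ge m$. The nearest-point projection onto $Q$ does not increase the distance to any point of $Q$. Moving along segments therefore retracts $U_r(\PP\cap Q)$ onto $Q$. So all births and all finite deaths occur by time $m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{aprLem}]
By the nerve theorem, we may use the \v Cech filtration. A subset of $\X$ enters it at its \emph{enclosing radius}, the radius of the smallest ball containing the subset. In a given degree $q\le d-1$, each birth and each death is caused by its own subset of at most $d+1$ points. Thus $F_t(\X)\le(\#\X)^{d+1}$, and {\bf(B)} gives the first bound.

For an interval $I$, let $S(I)$ count the subsets of $\PP\cap Q_L$ with between $2$ and $d+1$ points and enclosing radius in $I$. The oscillation of $F_t(\PP\cap Q_L)$ over $I\times I'$ is at most $S(I)+S(I')$.

By scaling, the tuples $(x_1,\dots,x_k)$ for which $\{o,x_1,\dots,x_k\}$ has enclosing radius at most $r$ form a set of volume proportional to $r^{dk}$. Only radii $r\le\sqrt dL$ occur. So {\bf(B)} gives
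$$\E[S(I)]\le CL^{c_0}|I|,\qquad c_0=d^2+d+1,$$
where $|I|$ is the $\vr$-length. In the same way, the expected number of pairs of disjoint subsets counted by $S(I)$ is at most $C(L^{c_0}|I|)^2$. Since $F_t=F_{t'}$ unless one of two such counts is positive, the Cauchy--Schwarz inequality gives the second bound with $c=2c_0$.

Now let $I$ range over the intervals of the grid. The oscillation of $\E[F_t]$ over a cell is $O(L^{c_0-4c})$. With probability $1-O(L^{2c_0-4c})$, no $S(I)$ counts two disjoint subsets. By Lemma \ref{regLem}, we may also discard the radii above $m=L^\de$. The subsets counted by $S(I\cap[0,m])$ then all meet a fixed one, so they lie in a ball of radius $3m$. This ball contains $O(m^{d+1})$ points. Hence $S(I\cap[0,m])=O(m^{(d+1)^2})$, which is $o(L^{d/2})$ for small $\de$.
\end{proof}

\subsection{Proof of Proposition \ref{blockProp}}
Put $\sigma=L^{10\e}$ and $m=L^\de$. The letter $\ka$ denotes factors of the form $Cm^{C'}$, with $C,C'$ depending only on $d$, and may change from line to line. We choose $\de$ so small that all of them are at most $L^\e$ for large $L$.

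We work with a point process $\X\subset Q_L$ that has at most $m$ points in each cube $z+[0,1)^d$, $z\in\Z^d$. It is $3m$-dependent, and for $d\ge3$ it is an $m$-block factor. We call such a process \emph{admissible}.

Let $t=(r,s)\in[0,m]^2$. By a \emph{component} we mean a component of $U_s$ if $q=0$, and a bounded component of $V_r$ if $q=d-1$. In the first case, all components are \emph{marked}. In the second, a component is marked if it meets $V_s$.

Put $\Box_z=z+[0,1]^d$. The \emph{footprint} of a component $H$ is $A(H)=\{z\in\Z^d:\Box_z\cap H\ne\emptyset\}$, and its \emph{size} is $\#A(H)$. Bounded components of $V_r$ lie in $Q_L$, since from a vacant point outside $Q_L$ one can move straight away from $Q_L$ and stay vacant. So all footprints lie in a fixed set of $O(L^d)$ sites.

For finite $A\subset\Z^d$, write $[A]=\bigcup_{z\in A}\Box_z$. A set that meets only cubes indexed by $A$ lies in the interior of $[A]$. Hence the components with footprint $A$ can be read off from $U_s\cap[A]$ or $V_r\cap[A]$. We obtain the following locality property.
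\begin{itemize}
\item[\bf(L)] The components with footprint $A$, and their marks, are determined by the points of $\X$ within distance $m$ of $[A]$.
\end{itemize}

We need three lemmas about admissible processes, which are proved in Section \ref{lemSec}.

\begin{lemma}[Landmarks]\label{landLem}
Each cube $\Box_z$ has a set of at most $\ka$ points, its \emph{landmarks}, which is determined by the points of $\X$ within distance $m$ of $\Box_z$ and has the following properties. For $r\le m$, every component of $U_r$ or $V_r$ that meets $\Box_z$ contains a landmark. Every local maximum of $\dist(\cdot,\X)$ in $\Box_z$ with value at most $m$ is a landmark.
\end{lemma}

Consequently, in a family of pairwise disjoint components, possibly taken at different radii, at most $\ka$ members meet any one cube. Therefore
\begin{equation}\label{cntEq}
\text{at most $\ka L^d/k$ members of such a family have size at least $k$.}
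\end{equation}
We call a random family $\HH$ of pairwise disjoint components \emph{local} if, for every $A$, the number of members with footprint $A$ is determined by the points within distance $m$ of $[A]$.

\begin{lemma}[Concentration in the plane]\label{planeLem}
Let $d=2$, and let $\HH$ be a local family whose members have size at most $k$. Put $G=\#\HH$. Then
$$\log\E\big[e^{\la\ol G}\big]\le\ka\,\E[G]\,\la^2\qquad\text{for }-\frac1{\ka k}\le\la\le\frac1\ka.$$
In particular, $\Var(G)\le\ka\,\E[G]$.
\end{lemma}

We call $Y$ \emph{$v$-subgaussian} if $\log\E[e^{\la\ol Y}]\le v\la^2$ for all real $\la$. By H\"older's inequality, $\sqrt v$ is subadditive under sums.

\begin{lemma}[Concentration for block factors]\label{entLem}
Let $\X$ be an $m$-block factor and $k\ge1$. The number of marked components with size in $[k,2k)$ is $\ka L^dk^{-1/2}$-subgaussian.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{blockProp}]
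\emph{Step 1: coupling.} Place $J=\lfloor L/(\ell+4m)\rfloor^d$ translates $Q^1,\dots,Q^J$ of $Q_\ell$ in $Q_L$, in a grid with gaps of width $4m$. Then $J$ satisfies the stated bounds.

Let $\PP'$ be the approximation of $\PP\cap Q_L$ given by {\bf(FD)} or {\bf(BF)}. Its restrictions to the blocks are independent. So the law of $(\PP\cap Q^j)_j$ is within distance $(J+1)L^d\varphi(m)$ of the product of its marginals. We can therefore couple so that, outside a negligible event, $\PP'=\PP\cap Q_L$ and each $\PP^j$ is the translate of $\PP\cap Q^j$.

Obtain $\X$ from $\PP'$ by emptying each cube $z+[0,1)^d$ that holds more than $m$ points. Put $\X'=\X\cap\bigcup_jQ^j$. Both processes are admissible. For $t\in[0,m]^2$, set
$$\Gamma_t=F_t(\X)-F_t(\X').$$
Balls of radius $m$ centered in different blocks are disjoint, so $F_t(\X')=\sum_jF_t(\X\cap Q^j)$. By Lemma \ref{regLem}, outside a negligible event,
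$$F_t(\PP\cap Q_L)-\sum_jF_t(\PP^j)=\Gamma_{t\wedge m}\qquad\text{for all }t\in\T.$$
The suprema of both sides have fourth moments that are polynomial in $L$. Hence
$$\big\|\sup_t|\Delta_t-\ol{\Gamma_{t\wedge m}}|\big\|_2=O(1).$$
It remains to prove (1) and (2) for $\ol{\Gamma_t}$, with $t\in[0,m]^2$ and with the grid $\G=\{t\wedge m:t\in\G_L\}$.

\emph{Step 2: small components.} For $q\in\{0,d-1\}$, formula \eqref{dualEq} gives
$$F_t(\X)=\sum_z\xi_z(\X)+G_t(\X).$$
Here $G_t$ counts the marked components of size at least $\sigma$. The term $\xi_z$ is the sum of $1/\#A(H)$ over the marked components $H$ of size less than $\sigma$ that meet $\Box_z$. For $q=d-1$, it also includes the number of local maxima in $z+[0,1)^d$ with value in $(s,r]$. By {\bf(L)} and Lemma \ref{landLem}, we have $|\xi_z|\le\ka$, and $\xi_z$ is determined by the points within distance $C\sigma$ of $z$.

Thus $\xi_z(\X)=\xi_z(\X')$ unless $z$ is within distance $C\sigma$ of $Q_L\setminus\bigcup_jQ^j$. This leaves $O(L^d(\sigma/\ell+\ell/L))$ sites. They split into $O(\sigma^d)$ classes, within each of which the differences $\xi_z(\X)-\xi_z(\X')$ are independent. By the inequalities of Hoeffding and H\"older, the sum of all differences is $v$-subgaussian with
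$$v=\ka\sigma^dL^d(\sigma/\ell+\ell/L)\le\ka L^{d-\g/2}\le L^{d-4\e}.$$
Since $\G$ has polynomially many points, this sum satisfies (1) and (2) after centering.

For $d=3$, we use $\b^1_{s,s}=\b^0_{s,s}+\b^2_{s,s}-\chi(U_s)$. By inclusion--exclusion, the Euler characteristic $\chi(U_s)$ is a sum over $z$ of signed terms $\chi(U_s\cap f)$, with $f$ a face of $\Box_z$. Each term depends only on the points within distance $m$ of $\Box_z$. It is at most $\ka$ in absolute value, by the nerve theorem and the vanishing of homology in degrees above $2$. So these terms can be included in $\xi_z$.

It remains to prove (1) and (2) for $\ol{G_t}$, for any admissible process and $q\in\{0,d-1\}$.

\emph{Step 3: large components for $d\ge3$.} Sum Lemma \ref{entLem} over $k=\sigma,2\sigma,4\sigma,\dots$. This shows that $G_t$ is $v$-subgaussian with $v=\ka L^d\sigma^{-1/2}\le L^{d-4\e}$, which gives (1) and (2).

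\emph{Step 4: large components for $d=2$.} By \eqref{cntEq} and Lemma \ref{planeLem}, $\Var(G_t)\le\ka L^2/\sigma$. This gives (1).

For (2), put $x=L^{1-\e}$ and $\la=L^{-1+2\e}$. Let $G$ count a local family whose members have size at least $\sigma$. Then $\ka\E[G]\la^2\le1$, so Lemma \ref{planeLem} gives
\begin{equation}\label{tailEq}
\P(\ol G>x)\le e^{1-L^\e}.
\end{equation}
If all sizes are below $L^{3/4}$, the lemma also applies at $-\la$, and $\P(\ol G<-x)$ obeys the same bound. A union bound over $\G$ thus handles the marked components with size in $[\sigma,L^{3/4})$.

Call a component \emph{giant} if its size is at least $L^{3/4}$. The upper bound \eqref{tailEq} holds for the marked giants and also for the unmarked giants. So, outside a negligible event and for all $t\in\G$, the centered number of marked giants is at most $x$, and at least the centered number of all giants minus $x$. It therefore suffices to control the number of all giants, which depends on a single radius.

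List the radii occurring in $\G$ as levels $1,2,\dots$, ordered so that the sets $U_s$, respectively $V_r$, increase. Let $N_j$ be the number of giants at level $j$. Call a giant at level $j$ a \emph{leaf} if it contains no giant of level $j-1$. At level $1$, all giants are leaves. Let $T_j$ count the leaves of levels at most $j$.

The leaves are pairwise disjoint. Indeed, if a leaf at level $j$ met an earlier leaf, it would contain the component of level $j-1$ around that leaf, and this component is giant. The leaves also form a local family. Distinct giants at level $j$ that are not leaves contain distinct giants of level $j-1$, so
$$N_j\le N_{j-1}+T_j-T_{j-1}.$$
Hence both $T_j$ and $T_j-N_j$ are nonnegative and nondecreasing. By \eqref{cntEq} and Lemma \ref{planeLem}, their means and variances are at most $\ka L^{5/4}$.

Let $Y_j$ be either of these two sequences. For each integer $i$, select the first and the last index with $\E[Y_j]\in[ix,(i+1)x)$, if there are any. This selects at most $\ka L^{5/4}/x$ indices. By monotonicity, $\max_j|\ol{Y_j}|$ exceeds the maximum over the selected indices by at most $x$. Chebyshev's inequality now gives
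$$\P\big(\max_j|\ol{Y_j}|>2x\big)\le\ka L^{5/2}x^{-3}=\ka L^{-1/2+3\e}\to0.$$
Thus $\max_j|\ol{N_j}|\le4x$ with probability tending to $1$, which proves (2).
\end{proof}

\subsection{Proofs of Lemmas \ref{landLem}--\ref{entLem}}\label{lemSec}

\begin{proof}[Proof of Lemma \ref{landLem}]
Let $\Y$ be the set of points of $\X$ within distance $m$ of $\Box_z$, so that $\#\Y\le\ka$. As landmarks, take the points of $\Y$, the corners of $\Box_z$, and the vertices of the polytopes in which the Voronoi cells of $\Y$ meet $\Box_z$. Each polytope is cut out by at most $\#\Y+2d$ half-spaces, so there are at most $\ka$ landmarks.

A component of $U_r$ that meets $\Box_z$ contains a point of $\Y$. For the vacant set, note that $V_r(\X)$ and $V_r(\Y)$ agree in $\Box_z$. The case $\Y=\emptyset$ is trivial. Otherwise, on each polytope, the squared distance to $\Y$ is strictly convex. From any point that is not a vertex, we can therefore move to a face of lower dimension along a segment on which the distance increases. Repeating this, every vacant point of $\Box_z$ is joined to a vertex by a vacant path. Strict convexity also shows that a local maximum with value at most $m$ is a vertex.
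\end{proof}

\begin{proof}[Proof of Lemma \ref{planeLem}]
Call two footprints $A,A'$ \emph{adjacent} if $\dist([A],[A'])\le5m$. For $H\in\HH$, let $\deg H$ be the number of members, including $H$, whose footprint is adjacent to $A(H)$. By Lemma \ref{landLem}, $\deg H\le\ka k$. We claim that, for a factor $K$ of the form $\ka$,
\begin{equation}\label{degEq}
\sum_{H\in\HH}\deg H\le KG.
\end{equation}

Consider the four tilings by open squares of side $20m$ obtained from one another by the shifts in $\{0,10m\}^2$. Two members with adjacent footprints meet a common square of one of these tilings. Fix one tiling. Each of its squares meets at most $K'$ members, where $K'\ge2$ is of the form $\ka$.

Following \cite{CS}, retain each member independently with probability $1/K'$. Join two retained members if some square meets both of them and no other retained member. The resulting graph is planar. To see this, draw each edge as a segment in its square, and connect the endpoints lying in each member by a polygonal tree inside that member. Then shorten the segments so that they meet the trees only at their ends, and contract the trees.

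The expected number of edges is therefore at most $3G/K'$. On the other hand, two members that meet a common square are joined with probability at least $(K')^{-2}(1-1/K')^{K'-2}\ge e^{-1}(K')^{-2}$. So there are at most $3eK'G$ such pairs. Summing over the four tilings proves \eqref{degEq}.

Now let $n_A$ count the members with footprint $A$, and let $G_A$ count those whose footprint is not adjacent to $A$. Since $\HH$ is local and $\X$ is $3m$-dependent, $n_A$ and $G_A$ are independent. Hence, for every real $\la$,
\begin{equation}\label{keyEq}
\E\Big[e^{\la G}\sum_{H\in\HH}e^{-\la\deg H}\Big]=\sum_A\E\big[n_Ae^{\la G_A}\big]=\sum_A\E[n_A]\,\E\big[e^{\la G_A}\big].
\end{equation}
Write $\mu=\E[G]$ and $\psi(\la)=\log\E[e^{\la G}]$, and note that $G_A\le G$.

For $0\le\la\le1/K$, the right-hand side of \eqref{keyEq} is at most $\mu e^{\psi(\la)}$. By Jensen's inequality and \eqref{degEq}, the sum over $H$ is at least $Ge^{-\la K}$. Thus
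$$\psi'(\la)\le\mu e^{\la K}\le\mu(1+2\la K).$$
For $-1/(\ka k)\le\la\le0$, the right-hand side is at least $\mu e^{\psi(\la)}$. Since $|\la|\deg H\le1$, the sum over $H$ is at most $G(1+2|\la|K)$. Thus
$$\psi'(\la)\ge\mu(1-2|\la|K).$$
Integrating gives $\psi(\la)-\la\mu\le K\mu\la^2$ in both cases. Letting $\la\to0$ gives the variance bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{entLem}]
Let $G$ be the count, viewed as a function of the independent variables $Y_w$. Changing one variable changes $\X$ only within distance $Cm$ of $w$. By {\bf(L)} and Lemma \ref{landLem}, it changes $G$ by at most $\ka$.

Write $G=\sum_z\eta_z$, where $\eta_z$ is the sum of $1/\#A(H)$ over the counted components that meet $\Box_z$. Then $0\le\eta_z\le\ka/k$, and only $O(L^d)$ sites contribute.

We can compute $\eta_z$ by revealing at most $\ka k$ variables, one after another. First reveal those that determine the landmarks of $\Box_z$. Then grow the component of each landmark one cube at a time, revealing the variables within distance $Cm$ of each new cube. Stop when the component is complete or meets at least $2k$ cubes.

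Let $\P_\la$ be the probability measure with density proportional to $e^{\la G}$. Under $\P_\la$, given the values of any set of variables, a further variable has a density with respect to its original law. The logarithm of this density oscillates by at most $|\la|\ka$. By Hoeffding's lemma, the relative entropy of the original law with respect to this conditional law is at most $\ka\la^2$.

By the chain rule, the relative entropy between the laws of the whole exploration under $\P$ and $\P_\la$ is at most $\ka k\la^2$. By Pinsker's inequality, their total variation distance is at most $\ka\sqrt k\,|\la|$. Hence
$$\big|\E_\la[\eta_z]-\E[\eta_z]\big|\le\ka k^{-1/2}|\la|.$$
Summing over $z$ gives $|\E_\la[G]-\E[G]|\le\ka L^dk^{-1/2}|\la|$. Since $\E_\la[G]-\E[G]$ is the derivative of $\log\E[e^{\la\ol G}]$, the claim follows by integration.
\end{proof}

\section{Proofs of Theorems \ref{bddThm} and \ref{cexThm}}\label{bddSec}

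\subsection{Proof of Theorem \ref{bddThm}}
We use only the following description from \cite[Sections 8 and 9.2]{BCHS}. Each $M$-bounded feature is assigned to a point $x\in\X$ in a translation-invariant way. For some $R=R(M,\tf)$, the features assigned to $x$ are determined by $\X\cap B_R(x)$, and there are at most $\#(\X\cap B_R(x))$ of them. Their nonzero birth and death times are enclosing radii of two or three of these points.

Let $X_L$ be the normalized process in the statement. Write a linear combination of its values as $n^{-1/2}\sum_z\ol{\zeta_z}$, where $\zeta_z$ is the contribution of the points in $z+[0,1)^2$. We bound cumulants by the method of \cite{BYY}. All constants depend on the combination only through the sum of the absolute values of its coefficients.

Let $f$ be a product of a bounded number of the $\zeta_z$. It depends on the points in a set of bounded area, and grows polynomially in their number. By M\"obius inversion, $f(\X)=\sum_{\Y\subset\X}\hat f(\Y)$ with $|\hat f(\Y)|\le C^{\#\Y+1}$. If $g$ is a second such product, and the two sets are at distance $u>0$, then \eqref{edcEq} gives
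$$|\Cov(f,g)|\le\sum_{k,l\ge1}\frac{C^{k+l}(k+l)^{a(k+l)}}{k!\,l!}\,\sup_{u'\ge u}\phi(u').$$
The series converges because $a<1$. The bound $\rho^{(k)}\le C^kk^{ak}$ justifies the termwise integration.

Any $j$ sites with diameter $D$ split into two groups at distance at least $D/j$. A joint cumulant vanishes when all mixed moments factorize over two groups. So the joint cumulant of $\zeta_{z_1},\dots,\zeta_{z_j}$ is rapidly decaying in $D$. Consequently, the $j$th cumulant of the linear combination is $O(n^{1-j/2})$. Its variance converges, by stationarity and dominated convergence. This proves that the finite-dimensional distributions have Gaussian limits.

Now take the combination $X_L(t)-X_L(t')$ and put $h=\vr(t,t')$. As in Lemma \ref{aprLem}, $\zeta_z$ is nonzero with probability $O(h)$, so $\|\zeta_z\|_2\le Ch^{1/4}$. The variance of the increment is therefore at most
$$C\sum_{z\in\Z^2}\min(h^{1/2},|z|^{-4})\le Ch^{1/4}.$$
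For $j\ge3$, we have $n^{1-j/2}\le n^{-j/6}$. Expanding even moments in cumulants yields
$$\|X_L(t)-X_L(t')\|_p\le C_p\big(h^{1/8}+n^{-1/6}\big).$$
This replaces \eqref{incEq}, and the same chaining gives asymptotic equicontinuity on the grid.

Finally, the grid reduction of Lemma \ref{aprLem} carries over. With probability tending to $1$, for each grid interval $I\subset[0,\tf]$, all subsets counted by $S(I)$ lie in one ball of radius $3\tf$. The features with a nonzero birth or death time in $I$ are then assigned to points in a ball of bounded radius. By {\bf(B)}, there are $o(L)$ of them, uniformly in $I$. By the Cauchy--Schwarz inequality, their expected number is at most $CL^c\,\P(S(I)>0)^{1/2}=o(1)$. \qed

\subsection{Proof of Theorem \ref{cexThm}}
We modify a Poisson process so that the probability of closing a long ring changes, while all factorial moment densities of low order stay the same.

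\emph{Rings.} For $k\ge8$, place $k$ centers regularly on a circle, with consecutive centers at distance $3/2$. The \emph{slots} are the disks of radius $1/10$ around the centers, and have area $\alpha=\pi/100$. The \emph{zone} is the union of the disks of radius $3$ around the centers. It has area $O(k)$ and diameter at most $2k$.

A configuration in the zone is \emph{clean} if it has no points outside the slots and at most one point in each slot. Let $x_1,\dots,x_k\in\{0,1\}$ be the occupation numbers of a clean configuration. At radius $1$, its disks meet no disk centered outside the zone, and they form
\begin{equation}\label{ringEq}
\sum_jx_j-\sum_jx_jx_{j+1}+\prod_jx_j
\end{equation}
components, where indices are taken modulo $k$.

Put $u(1)=1$ and $u(0)=-\alpha$. Let $g=\frac12\prod_ju(x_j)$ on clean configurations and $g=0$ otherwise. Under the unit-rate Poisson law conditioned on being clean, the $x_j$ are independent, $\P(x_j=1)=\alpha/(1+\alpha)$ and $\E[u(x_j)]=0$. So $1\pm g$ are densities of probability laws $\mathbb Q_\pm$ with respect to the Poisson law in the zone. They have the following properties.
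\begin{enumerate}
\item Both laws agree with the Poisson law on configurations that are not clean. Both give probability at least $e^{-Ck}$ to being clean.
\item Given a clean configuration, the mean of \eqref{ringEq} under $\mathbb Q_\pm$ is its Poisson value plus or minus $\de_k=\frac12(\alpha/(1+\alpha))^k$.
\item By the Mecke formula, the factorial moment densities of $\mathbb Q_\pm$ lie in $[1/2,3/2]$. They equal $1$ unless every slot contains one of the arguments.
\end{enumerate}

\emph{The process.} Let $b\ge1$ be a large constant. Put $k_1=8$, $D_i=4k_i\lceil e^{bk_i}\rceil$ and $k_{i+1}=5D_i$. Squares of \emph{type $i$} have side $D_i$ and are centered at the points of independent Poisson processes with intensities $2^{-i}D_i^{-2}$. Each square carries an independent fair sign.

Divide each square of type $i$ into tiles of side $4k_i$, and put a zone with $k_i$ slots in the middle of each tile. Such a zone is \emph{active} if it meets no other square of type at most $i$. Active zones are pairwise disjoint. Given the squares and signs, let $\PP$ be a unit-rate Poisson process outside the active zones. Independently in each active zone, let it have law $\mathbb Q_+$ or $\mathbb Q_-$, according to the sign of the square. Then $\PP$ is stationary.

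\emph{The assumptions.} Given the squares and signs, the density of order $p$ is a product over zones and lies in $[2^{-p},2^p]$. By (3), only types $i$ with $k_i\le p$ contribute. If $i$ is the largest such type, the conditional density depends only on the squares of type at most $i$ centered within distance $2D_i$ of the arguments.

Hence the left-hand side of \eqref{edcEq}, with $k+l=p$, vanishes at distances above $4D_i$. It is always at most $2^p$. So \eqref{edcEq} holds with $a=1/2$ and
$$\phi(v)=(2/\sqrt{k_i})^{k_i}\qquad\text{for }4D_{i-1}<v\le4D_i,$$
where the first range is $0\le v\le4D_1$. Since $\log D_i=O(k_i)$, this function is rapidly decaying. Moreover, $\phi(k_i)\le e^{-k_i}$ for large $i$. Thus $\PP$ has exponential decay of correlations.

Condition {\bf(M)} asks that the moments of $\PP(W_1)$ under the reduced Palm measures of each order be uniformly bounded. This holds because the factorial moment densities of these measures are the ratios $\rho^{(l+j)}/\rho^{(l)}\le4^{l+j}$.

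The two remaining conditions involve an auxiliary stationary random measure $\Lambda$. We take Lebesgue measure on the active zones plus the counting measure of the points of $\PP$ in them. Given $\Lambda$, the remaining points form a Poisson process, which gives conditional $m$-dependence. With positive probability, a given box meets no square. The conditional law of $\PP$ in the box, given $\Lambda$ and the points outside, is then the Poisson law. This gives {\bf(AC)}.

\emph{Failure of tightness.} Take $n=2^{i+4}D_i^2$. With probability bounded away from $0$, exactly one square of type $i$ meets $W_n$, and it is contained in $W_n$. We work on this event. Below, $C$ does not depend on $b$ or $i$.

The number of squares of smaller type that meet a given zone of this square is Poisson with mean at most $4k_i$. These numbers are independent for different zones, since the zones are at distance at least $2k_i=10D_{i-1}$. By (1), the zones are therefore active and clean independently, each with probability at least $e^{-Ck_i}$. There are at least $e^{2bk_i}$ zones. So, for large $b$ and with probability tending to $1$, the number $N$ of clean active zones satisfies
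$$N\de_{k_i}\ge e^{(2b-C)k_i}\ge e^{(b+2)k_i}.$$

Condition on everything except the sign $\tau$ of this square and the contents of its $N$ clean active zones. By (1), $\tau$ is still fair. Given also $\tau$, the number $\b^0_{1,1}(\PP_n)$ is a constant plus a sum of $N\le D_i^2$ independent terms \eqref{ringEq} with values in $[0,k_i]$. By (2) and Chebyshev's inequality,
$$\b^0_{1,1}(\PP_n)=c_*+\tau N\de_{k_i}+O_\P(k_iD_i),$$
where $c_*$ is determined by the conditioning and does not depend on $\tau$. Both $k_iD_i$ and $\sqrt n$ are $O(e^{(b+1)k_i})$. For at least one of the two signs, $c_*+\tau N\de_{k_i}$ is at distance at least $N\de_{k_i}$ from $\E[\b^0_{1,1}(\PP_n)]$. So, with probability bounded away from $0$, the normalized deviation is at least a constant times $e^{k_i}$. \qed

\end{document}
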